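\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\fail}{\mathrm{FAIL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Olog}{\tilde{O}}

\title{A Short Proof of the Approximation Scheme for\\
the All Terminal Network Reliability Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karger proved that there is a fully polynomial randomized approximation
scheme for the probability that independent edge failures disconnect a graph.
We give a simpler proof. Let the edges arrive at random times, contract them
until four vertices remain, and output the conditional probability of
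disconnection. One induction shows that this estimate is unbiased and has
relative variance at most $49\binom n4$. The proof counts no cuts, uses no
importance sampling, and treats reliable and unreliable graphs alike. The
algorithm never computes a minimum cut. It accepts arbitrary failure
probabilities and runs in $\Olog(mn^4/\epsilon^2)$ time, within the original
bound of $\Olog(mn^4/\epsilon^3)$.
\end{abstract}

\section{Introduction}

\subsection{The Problem}

Let $G$ be an undirected graph with $n$ vertices and $m$ edges, possibly
parallel. Each edge $e$ fails with a given probability $p_e$, independently of
the others. We write $\fail$ for the probability that the surviving edges do
not connect $G$. Computing it exactly is $\#P$-hard~\cite{PB}.

A \emph{fully polynomial randomized approximation scheme} (FPRAS) outputs a
number in the range $(1\pm\epsilon)\fail$ with probability at least $3/4$, in
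time polynomial in the input size and $1/\epsilon$. Direct simulation of the
failures does not give one, because $\fail$ can be exponentially small. The
main theorem of Karger~\cite{K99} is that an FPRAS exists, with running time
$\Olog(mn^4/\epsilon^3)$. Here $\Olog$ hides logarithmic factors.

\subsection{Our Results}

We reprove this theorem, including its running time and the case of unequal
$p_e$. One trial of our algorithm is a run of Kruskal's algorithm, stopped
three merges early, followed by an exact calculation on the remaining four
vertices. The analysis is Lemma~\ref{lem:main}. It needs two observations
about graphs: the degree of a vertex is at least the minimum cut, and a graph
on four vertices has seven cuts. From probability it needs the memorylessness
of exponential variables. Chebyshev's inequality then gives the theorem.

Section~\ref{sec:basic} is the complete proof and relies on no cited result.
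Section~\ref{sec:ext} contains two optional variations. One handles partition
into $r$ components, and the other lowers the running time to
$\Olog(mn^2/\epsilon^2)$. We do not revisit the other extensions
in~\cite{K99} or its deterministic algorithms.

\subsection{Related Work}

In this subsection all edges fail with the same probability $p$, and $\lambda$
is the number of edges in a minimum cut.

The original proof~\cite{K99} uses simulation when $p^\lambda\ge n^{-4}$.
Otherwise it bounds the number of near-minimum cuts, shows that the other cuts
are negligible, lists the near-minimum ones~\cite{KS}, and passes them to an
FPRAS for DNF counting~\cite{KLM}. A sequence of faster
algorithms~\cite{HS,K16,K17,K20,CHLP} has since reached almost linear
time~\cite{CLP25}. Our concern is the proof, and we do not compete on speed.

The closest predecessor of our algorithm is Karger's unbiased
estimator~\cite{K16}. It contracts each edge with probability
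$1-n^{-2/\lambda}$ and then computes the conditional failure probability of
what is left. The idea of contracting part of the way and finishing exactly is
his. Our change is to stop at a fixed \emph{size} instead of a fixed
\emph{contraction probability}. With a fixed probability one has to know
$\lambda$, treat $p>n^{-2/\lambda}$ separately, and show that the remaining
graph, whose size is random, is small enough to solve. The variance is then
controlled through the inequality $\fail\le n^2p^\lambda$, which needs its own
proof. With a fixed size the first three tasks disappear, and a union bound
over seven cuts replaces the inequality. What remains is one exponential
moment of the stopping time. The price is a relative variance bound of
$O(n^4)$, where \cite{K16} has $O(n^2)$.

Another short route is Zheng's recent FPRAS for hypergraphs~\cite{Z}, which
builds on Cen, Li, and Panigrahi~\cite{CLP24} and has relative variance below
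$\binom n2$. It gives each contracted vertex a representative and each edge
two copies, and suppresses the contractions that would destroy a randomly
chosen pair of representatives. It then corrects for the likelihood of the
path and for the number of surviving pairs. Section~\ref{sec:basic} needs none
of these devices, since it samples from the true distribution. The variation
in Section~\ref{sec:faster} is a simplified form of Zheng's estimator for
graphs.

Our tools are old. Contraction in continuous time, with its rate bounded
through the minimum degree, underlies Lomonosov and Polesskii's comparison of
a graph with a cycle~\cite{LP}; see \cite[Section~4.3.2]{K99}. Elperin,
Gertsbakh, and Lomonosov~\cite{EGL} based a Monte Carlo method on this
process. They sample the entire sequence of contractions and evaluate a
convolution of exponential distributions along it. Lomonosov~\cite{L} obtained
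polynomial sample bounds for an estimator on such trajectories, under a
condition on the failure probabilities (we rely here on the abstract of that
paper). Finally, the product $\prod_j j/(j-4)$ in our induction is the one
that Karger and Stein~\cite{KS} use for cuts of at most twice the minimum
value. To our knowledge, the four-vertex stopping rule and its second moment
analysis are new.

\section{The Basic FPRAS}
\label{sec:basic}

We first recast edge failure as late arrival. We then define a trial, compute
its mean and bound its second moment, and average independent trials.

Edges with $p_e=0$ can be contracted, and loops and edges with $p_e=1$ can be
deleted. If the resulting graph is disconnected, then $\fail=1$. If it has at
most four vertices, we can find $\fail$ exactly in $O(m)$ time: combine
parallel edges by multiplying their failure probabilities, and sum over the at
most $2^6$ outcomes. So we assume that $G$ is connected and loopless, that
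$n\ge4$, and that $0<p_e<1$ for all $e$.

\subsection{Arrival Times}

Give edge $e$ the \emph{weight} $w_e=\ln(1/p_e)$. A \emph{cut} is the set of
edges crossing a partition of the vertices into two nonempty parts, and its
weight is the sum of their weights. All the edges of a cut of weight $c$ fail
with probability $\exp(-c)$. Taking $c$ to be the least weight of a cut gives
\begin{equation}\label{eq:lower}
\fail\ge\exp(-c).
\end{equation}

Let each edge $e$ \emph{arrive} at an independent time $X_e$, exponentially
distributed with rate $w_e$. For every real $t$, define
\[
F(G,t)=\Pr[\text{the edges with $X_e\le t$ do not connect $G$}].
\]
Since $\Pr[X_e>1]=p_e$, we have $\fail=F(G,1)$. For $t\le0$ we have $F(G,t)=1$
on any graph with at least two vertices.

\begin{fact}\label{fact:memoryless}
Let $W$ be the total weight of $G$, and let $e$ be the first edge to arrive,
at time $S$. Then $S$ is exponential with rate $W$. Given $e$ and $S$, the
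remaining waits $X_f-S$, for $f\ne e$, are independent exponentials with their
original rates $w_f$.
\end{fact}
\begin{proof}
The joint density of $e$ arriving first, at time $s$, with remaining waits
$x_f$, is
\[
w_e\exp(-w_es)\prod_{f\ne e}w_f\exp(-w_f(s+x_f))
= w_e\exp(-Ws)\prod_{f\ne e}w_f\exp(-w_fx_f). \qedhere
\]
\end{proof}

The \emph{contraction} $G/e$ is formed by merging the endpoints of $e$ and
discarding loops. Each of its cuts is a cut of $G$ with the same weight. For
$n\ge3$ and every real $t$, Fact~\ref{fact:memoryless} gives
\begin{equation}\label{eq:step}
F(G,t)=\E\,[F(G/e,\,t-S)].
\end{equation}
To see this, condition on $e$ and $S$. If $S\le t$, then $G$ is connected at
time $t$ exactly when the edges with remaining wait at most $t-S$ connect
$G/e$. If $S>t$, then $G$ is disconnected at time $t$, and $F(G/e,t-S)=1$.

\subsection{Contracting to Four Vertices}

A \emph{trial} on $(G,t)$ is the following experiment.
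\begin{enumerate}
\item Draw the arrival times.
\item Contract edges in order of arrival, skipping those that have become
loops, until a graph $H$ with four vertices remains. Let $T$ be the time of
the last contraction, or $0$ if there was none.
\item Output $Y(G,t)=F(H,t-T)$, computed exactly.
\end{enumerate}
With sorting and a union-find structure, a trial takes $O(m\log m)$ time.

\begin{lemma}\label{lem:main}
Suppose that $G$ has $n\ge4$ vertices and that all its cuts have weight at
least $c>0$. Then for every real $t$,
\[
\E[Y(G,t)]=F(G,t)
\qquad\text{and}\qquad
\E[Y(G,t)^2]\le49\binom n4\exp(-2ct).
\]
\end{lemma}
\begin{proof}
We use induction on $n$. If $n=4$, then $Y(G,t)=F(G,t)\le7\exp(-ct)$. For
$t>0$ this is a union bound over the seven cuts, and for $t\le0$ the right
side exceeds $1$.

Now let $n>4$. By Fact~\ref{fact:memoryless}, once the first edge $e$ and its
arrival time $S$ are given, the rest of the trial is a trial on $(G/e,t-S)$.
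The induction hypothesis applies to $G/e$ with the same $c$. Together
with~\eqref{eq:step} it gives the mean, and it also gives
\[
\E[Y(G,t)^2]\le49\binom{n-1}4\exp(-2ct)\;\E[\exp(2cS)].
\]
The edges at any one vertex form a cut, so $W\ge nc/2>2c$. Hence
\[
\E[\exp(2cS)]=\int_0^\infty W\exp(-(W-2c)s)\,ds
=\frac1{1-2c/W}\le\frac n{n-4}.
\]
Since $\binom{n-1}4\frac n{n-4}=\binom n4$, the induction is complete.
\end{proof}

\begin{remark}
The integral explains the number four. On four vertices the total weight can
be as small as $2c$, so the integral for one further contraction could
diverge.
\end{remark}

\subsection{An Approximation Algorithm}

In running times we charge one step for an arithmetic operation, a logarithm,
an exponential, or a uniform random number. Section~\ref{sec:bits} shows that
the number of bit operations is polynomial too.

\begin{theorem}[Karger]\label{thm:main}
There is an FPRAS for $\fail$ with arbitrary edge failure probabilities. For
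$0<\epsilon<1$ and $0<\delta\le1/4$, its output lies in $(1\pm\epsilon)\fail$
with probability at least $1-\delta$, and it takes
$O(mn^4\epsilon^{-2}\log m\log(1/\delta))$ time. For $\delta=n^{-O(1)}$ this
is $\Olog(mn^4/\epsilon^2)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:main} and~\eqref{eq:lower}, the variable $Y(G,1)$ has mean
$\fail$ and variance at most $49\binom n4\fail^2\le3n^4\fail^2$. By
Chebyshev's inequality, the average of $\lceil24n^4/\epsilon^2\rceil$
independent trials misses the range $(1\pm\epsilon)\fail$ with probability at
most $1/8$.

Output the median of $k$ independent averages, where $k$ is the least odd
integer with $k\ge2\log_2(1/\delta)$. The median misses only if more than half
of the averages do. This has probability at most $2^k8^{-k/2}\le\delta$.
\end{proof}

\begin{remark}
The graph $H$ results from contracting all but the three latest edges of the
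minimum spanning tree for the arrival times. Such a tree can be found in
$O(m)$ expected time~\cite{KKT}, which removes the factor $\log m$ from the
expected running time.
\end{remark}

\subsection{Finite Precision}
\label{sec:bits}

Suppose the $p_e$ are rationals with denominators at most $2^L$. Then
$2^{-L}\le w_e\le L$ and $\fail\ge2^{-mL}$. Write $X_e=\ln(1/U_e)/w_e$ with
$U_e$ uniform in $(0,1)$, and fix a small $\eta>0$. Unless $U_e<\eta$, we can
compute $X_e$ to within $\eta$ from $O(L+\log(1/\eta))$ bits of $U_e$.

Each $X_e$ has density at most $L$. So, except with probability $3m^2L\eta$,
all the $U_e$ in a trial are at least $\eta$ and all arrival times are more
than $2\eta$ apart. In that case the rounded trial finds the same $H$ as the
exact one, and finds $T$ to within $\eta$. This changes the failure
probability of each edge of $H$ by at most $L\eta$, and so changes $F(H,1-T)$
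by at most $mL\eta$. We evaluate it with a further error of at most $\eta$.

With $M$ trials in all, take $\eta=\epsilon\delta\,2^{-mL}/(3Mm^2L)$. Then,
except with probability $\delta$, rounding moves every output by at most
$\epsilon\,\fail$, and the same holds for the median of the averages. Halving
$\epsilon$ and $\delta$ restores the guarantee. Since $\log(1/\eta)$ is
polynomially bounded, so is the number of bit operations.

\section{Extensions}
\label{sec:ext}

The proof of the main theorem is now complete. This section gives two further
uses of the recurrence~\eqref{eq:step}.

\subsection{Partition into $r$ Components}

Stopping at a different size recovers the multiway result
of~\cite[Section~4]{K99}, again with $\epsilon^{-2}$ in place of
$\epsilon^{-3}$.

\begin{corollary}
For fixed $r\ge2$, the probability that failures leave at least $r$ components
has an FPRAS running in $\Olog(mn^{4(r-1)}/\epsilon^2)$ time.
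\end{corollary}
\begin{proof}
Put $k=4(r-1)$. We may assume that $n\ge k$, since graphs of bounded size can
be solved exactly. Let $c$ be the least weight of the edges crossing a
partition into $r$ nonempty parts. The desired probability is at least
$\exp(-c)$, and we may assume $c>0$, since otherwise it is $1$.

Redefine $F(G,t)$ as the probability of at least $r$ components at time $t$,
and stop each trial at $k$ vertices. As $k\ge r$, equation~\eqref{eq:step}
still holds for $n>k$. For $n=k$, a union bound over partitions gives
$F(G,t)\le r^k\exp(-ct)$. For $n>k$, splitting off the $r-1$ vertices of least
weighted degree as singletons shows, as in~\cite{KS}, that $c\le2(r-1)W/n$.
Thus $\E[\exp(2cS)]\le n/(n-k)$. The induction of Lemma~\ref{lem:main} now
shows that a trial is unbiased, with second moment at most
$r^{2k}\binom nk\exp(-2ct)$. Average as in Theorem~\ref{thm:main}.
\end{proof}

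\subsection{Using Fewer Trials}
\label{sec:faster}

We return to $\fail$. If importance weights are allowed, $O(n^2/\epsilon^2)$
trials suffice. The following estimator has the same form and the same bound
as Zheng's~\cite{Z}. It uses the average degree where that estimator uses the
rate at which a protected pair would be destroyed, so it needs no pairs or
representatives.

For a connected graph $G$ with $n\ge2$ and for $t\ge0$, let $d=2W/n$. Draw an
exponential time $R$ of rate $W-d$, with $R=\infty$ when $n=2$. Independently
choose an edge $e$ with probability $w_e/W$. Define recursively
\[
Z(G,t)=
\begin{cases}
\exp(-dt) & \text{if } R>t,\\[2pt]
\frac n{n-2}\exp(-dR)\,Z(G/e,t-R) & \text{if } R\le t.
\end{cases}
\]

\begin{lemma}\label{lem:Z}
If all cuts of $G$ have weight at least $c$, then $\E[Z(G,t)]=F(G,t)$ and
$0\le Z(G,t)\le\binom n2\exp(-ct)$.
\end{lemma}
\begin{proof}
For $n=2$ we have $Z(G,t)=\exp(-Wt)=F(G,t)$ and $W\ge c$. For $n>2$, the bound
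follows by induction from $d\ge c$ and $\frac n{n-2}\binom{n-1}2=\binom n2$.
Since $(W-d)\frac n{n-2}=W$, induction also gives
\[
\E[Z(G,t)]=\exp(-Wt)+\sum_e\int_0^t w_e\exp(-Ws)\,F(G/e,t-s)\,ds.
\]
This is the right side of~\eqref{eq:step}, written out.
\end{proof}

\begin{corollary}
There is an FPRAS for $\fail$ with running time $\Olog(mn^2/\epsilon^2)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:Z} and~\eqref{eq:lower}, $Z(G,1)\le\binom n2\fail$, and so
$\E[Z(G,1)^2]\le\binom n2\fail^2$. We average as in Theorem~\ref{thm:main}.

It remains to compute $Z(G,1)$ in $O(m\log m)$ time. Keep the current edge
weights in a binary tree of partial sums, which supports sampling and deletion
in $O(\log m)$ time. At each contraction, find the new loops by scanning the
edges at the endpoint that contains fewer original vertices. Each edge is
scanned $O(\log n)$ times and deleted at most once.
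\end{proof}

\section{Conclusion}

An FPRAS for all-terminal failure probability follows from one bound on how
long random contraction takes to reach four vertices. That bound uses only the
inequality $W\ge nc/2$.

The analysis gives something away when it compares $\fail$ with the failure of
a single minimum cut. The inequality $W\ge nc/2$ is tight at every step on a
cycle with equal weights, but such a cycle has $\binom n2$ minimum cuts. We
leave open whether the unweighted trial of Section~\ref{sec:basic} already has
relative variance $O(n^2)$.

\end{document}
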